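\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cdim}{\mathrm{cdim}}
\newcommand{\restr}{\upharpoonright}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A Short Separation of Effective Continued Fraction Dimension
from Effective Hausdorff Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Nandakumar, Akhil S and Vishnoi
that a real can have arbitrarily small effective Hausdorff dimension
and yet have effective continued fraction dimension at least $1/2$.
Our real has effective Hausdorff dimension exactly $0$.

The proof works directly from the definitions. Since the harmonic
series diverges, any finite collection of continued fraction $s$-gales
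with $s\le 1/2$ can be driven below $1$ by a single digit, and this
digit can be as large as we please. Very large digits, in turn, force
effective Hausdorff dimension $0$. No optimal gale, Kolmogorov
complexity, conversion of gales or covering argument is needed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The effective Hausdorff dimension $\cdim(Y)$ of a real $Y$, due to Lutz
\cite{Lutz2003}, measures how well computationally limited betting
strategies, called $s$-gales, can do against the binary digits of $Y$.
Nandakumar and Vishnoi \cite{NV} let the gales bet on the continued
fraction digits instead, and obtain the effective continued fraction
dimension $\cdim_{CF}(Y)$. The main theorem of Nandakumar, Akhil S and
Vishnoi \cite{NAV} separates the two notions: for each
$0<\varepsilon<1/2$, some real $Y$ satisfies $\cdim(Y)\le\varepsilon$
and $\cdim_{CF}(Y)\ge 1/2$.

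The classical precursor of this theorem is the result of Peres and
Torbin \cite{PT} that continued fraction cylinders are not ``faithful''
for Hausdorff dimension. Albeverio, Kondratiev, Nikiforov and Torbin
\cite{AKNT}, on whose account of \cite{PT} we rely, apply Peres' method
of rapidly growing digits to L\"uroth expansions. They obtain a set of
Hausdorff dimension $0$ whose dimension with respect to cylinder covers
is at least $1/2$. More recently, Nandakumar, Pulari and Akhil S
\cite{NPA} study effective dimension for general families of covers,
and refer to \cite{NAV} for the separation. We know of no other proof
of it.

The proof in \cite{NAV} (we follow the arXiv version) has several
stages. Continued fraction gales are first converted into binary gales.
The conversion gives a Kolmogorov complexity characterization of
$\cdim_{CF}$, which gives an optimal continued fraction gale. The real
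is then built by diagonalizing against this gale, taking the $k$th
digit from a prescribed window $[a_k,50a_k]$ on which a harmonic sum is
large enough. Finally, the Cantor set determined by the windows is
covered by intervals, and the covers are turned into a binary gale.

In this work, we keep two ideas from that proof, the choice of large
digits one at a time and the use of the harmonic series, but we put no
upper limit on the digits. This simplifies both halves of the argument.
On the continued fraction side, we now need only that a certain series
converges (Lemma~\ref{lem:harmonic}). One digit then brings any finite
number of gales below $1$, whatever their current capital and whatever
their exponents $s\le1/2$. So we can do without an optimal gale and
take on one more gale at each step, as in the usual construction of a
computably random sequence (see Nies \cite{Nies}).

On the binary side, we give up covering a Cantor set and make $Y$ a
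Liouville number. Staiger \cite{Staiger} shows that every Liouville
number has effective Hausdorff dimension $0$, and we include a direct
proof of the special case that we use (Lemma~\ref{lem:large}). The two
lemmas yield one real with $\cdim(Y)=0$ and $\cdim_{CF}(Y)\ge1/2$,
which serves for every $\varepsilon$ at once (Theorem~\ref{thm:main}).
The only result we quote is the textbook identity \eqref{eq:cf} below.

\section{Preliminaries}

Let $\N=\{1,2,\dots\}$ and $\Sigma=\{0,1\}$. We write $\lambda$ for the
empty string and $Z\restr n$ for the first $n$ entries of a sequence
$Z$. A sequence $Y\in\N^\infty$ with digits $a_1,a_2,\dots$ is
identified with the irrational number
\[
  [a_1,a_2,\dots]=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}\in(0,1).
\]
For $v\in\N^*$ and $i\in\N$, the string $vi$ is $v$ followed by $i$.
The \emph{cylinder} $C_v$ consists of the irrationals whose digits
begin with $v$. Its Lebesgue measure is $\mu(v)$, and its Gauss measure
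is $\gamma(v)=\frac{1}{\ln 2}\int_{C_v}\frac{dx}{1+x}$. Note that
$\gamma(v)\ge\mu(v)/2$.

The \emph{convergents} $p_n/q_n=[a_1,\dots,a_n]$ are given by
$p_{-1}=q_0=1$, $p_0=q_{-1}=0$, and
\[
  p_n=a_np_{n-1}+p_{n-2},\qquad q_n=a_nq_{n-1}+q_{n-2}.
\]
Thus $q_n$ depends only on $a_1,\dots,a_n$, we have
$0\le q_{n-1}\le q_n$, and $q_n\to\infty$. For every $n\ge0$ and every
real $x\ge1$ (see Khinchin \cite[Chapter I]{Khinchin}),
\begin{equation}\label{eq:cf}
  [a_1,\dots,a_n,x]
  =\frac{xp_n+p_{n-1}}{xq_n+q_{n-1}}
  =\frac{p_n}{q_n}+\frac{(-1)^n}{q_n(xq_n+q_{n-1})}.
\end{equation}

A nonnegative function $d$ on strings is \emph{lower semicomputable} if
$d(w)=\lim_{t\to\infty}\hat d(w,t)$ for some computable rational-valued
function $\hat d$ that is nondecreasing in $t$. It \emph{succeeds} on a
sequence $Z$ if $\limsup_{n\to\infty}d(Z\restr n)=\infty$.

\subsection{Constructive dimension of binary sequences}

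For $w\in\Sigma^*$, let $I_w$ be the dyadic interval
$[0.w,\ 0.w+2^{-|w|})$.

\begin{definition}[Lutz \cite{Lutz2003}]
Let $s\ge0$. A function $h:\Sigma^*\to[0,\infty)$ is a \emph{binary
$s$-gale} if $2^sh(w)=h(w0)+h(w1)$ for every $w\in\Sigma^*$. The
\emph{effective Hausdorff dimension} $\cdim(Y)$ is the infimum of those
$s$ for which some lower semicomputable binary $s$-gale succeeds on the
binary expansion of $Y$.
\end{definition}

\section{Effective Continued Fraction Dimension and a Bound on
$s$-gales}

\begin{definition}[Nandakumar, Vishnoi \cite{NV}]
Let $s\ge0$. A function $d:\N^*\to[0,\infty)$ is a \emph{continued
fraction $s$-gale} if, for every $v\in\N^*$,
\[
  d(v)\,\gamma(v)^s=\sum_{i\in\N}d(vi)\,\gamma(vi)^s .
\]
The \emph{effective continued fraction dimension} $\cdim_{CF}(Y)$ is
the infimum of those $s$ for which some lower semicomputable continued
fraction $s$-gale succeeds on $Y$.
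\end{definition}

For fixed $v$, the measure $\gamma(vi)$ is of order $1/i^2$. Hence for
$s\le1/2$, the weights in the gale condition decay no faster than
$1/i$. This gives the one property of these gales that we need.

\begin{lemma}\label{lem:harmonic}
Let $d$ be a continued fraction $s$-gale with $s\le1/2$. Then for every
$v\in\N^*$,
\[
  \sum_{i\in\N}\frac{d(vi)}{i}<\infty .
\]
\end{lemma}

\begin{proof}
Let $v$ have digits $a_1,\dots,a_n$. The cylinder $C_{vi}$ consists of
the irrationals between the values of \eqref{eq:cf} at $x=i$ and at
$x=i+1$. Since $q_{n-1}\le q_n$,
\[
  \mu(vi)=\frac{1}{(iq_n+q_{n-1})\,((i+1)q_n+q_{n-1})}
  \ge\frac{1}{6q_n^2i^2}.
\]
So $\gamma(vi)\ge(4q_ni)^{-2}$, and $s\le1/2$ gives
$\gamma(vi)^s\ge(4q_ni)^{-1}$. By the gale condition,
\[
  \sum_{i\in\N}\frac{d(vi)}{i}
  \le 4q_n\sum_{i\in\N}d(vi)\,\gamma(vi)^s
  =4q_n\,d(v)\,\gamma(v)^s<\infty.\qedhere
\]
\end{proof}

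\section{A Real with unequal Effective Hausdorff and Continued Fraction
Dimensions}

We first show that a lower bound on the growth of the digits suffices
for effective Hausdorff dimension $0$. We then use the remaining
freedom in the digits to defeat the continued fraction gales.

\subsection{Large digits force effective Hausdorff dimension zero}

The next lemma is a special case of Staiger's theorem on Liouville
numbers \cite{Staiger}. We prove it with a gale that bets on all the
rationals at once.

\begin{lemma}\label{lem:large}
If $Y=[a_1,a_2,\dots]$ satisfies $a_{n+1}\ge2^{q_n}$ for every $n\ge0$,
then $\cdim(Y)=0$.
\end{lemma}

\begin{proof}
Fix a rational $s>0$. For $w\in\Sigma^*$, let
\[
  h(w)=2^{s|w|}\sum_{p/q\,\in\,I_w}q^{-3},
\]
where the sum is over pairs of integers $0\le p<q$. The sum is at most
$\sum_q q^{-2}<\infty$. As $I_w$ is the disjoint union of $I_{w0}$ and
$I_{w1}$, the function $h$ is a binary $s$-gale. It is lower
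semicomputable, being a series of uniformly computable nonnegative
terms.

Let $X$ be the binary expansion of $Y$. Take any even $n$, and write
$p=p_n$ and $q=q_n$. Applying \eqref{eq:cf} with
$x=a_{n+1}+[a_{n+2},a_{n+3},\dots]>2^q$, we get
\[
  0<Y-\frac pq<\frac{1}{q\,2^q}.
\]
The left endpoint of $I_{X\restr q}$ is a fraction $k/2^q\le Y$. It
cannot exceed $p/q$, since it would then do so by at least $1/(q2^q)$.
Thus $k/2^q\le p/q<Y$, and so $p/q\in I_{X\restr q}$.

It follows that $h(X\restr q_n)\ge2^{sq_n}q_n^{-3}$ for all even $n$.
Since $q_n\to\infty$, the gale $h$ succeeds on $X$. As $s$ can be
arbitrarily small, $\cdim(Y)=0$.
\end{proof}

\subsection{Construction of the real}

We now combine the two lemmas.

\begin{theorem}\label{thm:main}
There is a $Y\in\N^\infty$ with $\cdim_{CF}(Y)\ge1/2$ and $\cdim(Y)=0$.
In particular, $\cdim(Y)<\varepsilon$ for every $0<\varepsilon<1/2$.
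\end{theorem}

\begin{proof}
There are only countably many lower semicomputable functions on $\N^*$,
since each is determined by a program. Let $d_0,d_1,d_2,\dots$ list
those that are continued fraction $s$-gales for some $s\le1/2$. The
exponent $s$ may vary along the list, and the list need not be
effective.

Let $n\ge0$, and suppose that the string $v$ of digits $a_1,\dots,a_n$
has been chosen. By Lemma~\ref{lem:harmonic},
\[
  \sum_{i\in\N}\frac{d_0(vi)+\dots+d_n(vi)}{i}<\infty .
\]
Since the harmonic series diverges, the numerator is less than $1$ for
infinitely many $i$. Choose such an $i\ge2^{q_n}$ as the digit
$a_{n+1}$.

The resulting real $Y=[a_1,a_2,\dots]$ satisfies $d_j(Y\restr n)<1$
whenever $n>j$. Hence no $d_j$ succeeds on $Y$, and
$\cdim_{CF}(Y)\ge1/2$. By Lemma~\ref{lem:large}, $\cdim(Y)=0$.
\end{proof}

\end{document}
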